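\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\begin{flushright}$\square$\end{flushright}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Gopakumar-Vafa duality for all lens spaces]{Gopakumar-Vafa duality holds for all $L(p,q)$ lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81T45 (primary), 81T30, 14N35, 14J33}
\keywords{Chern-Simons theory, large $N$ duality, lens spaces, geometric transitions, topological recursion.}

\begin{abstract}
We solve the $U(N)$ Chern-Simons matrix model of the lens space $L(p,q)$ around an arbitrary flat connection, to all orders in the genus expansion. For every $q$, the spectral curve is the Hori-Vafa mirror of the threefold obtained from $T^*L(p,q)$ by geometric transition, with fractional framing $(q-1)/p$. All correlators and free energies are given by the topological recursion on this curve. Gopakumar-Vafa duality in a fixed vacuum therefore holds for all lens spaces. This reverses the conclusion of Brini, Griguolo, Seminara and Tanzini for $1<q<p-1$, and we identify the step at which their argument fails.
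\end{abstract}
\maketitle

\section{Overview}

Chern-Simons ($CS$) theory on a 3-manifold $M$ \cite{W89} describes open topological strings on $T^*M$ \cite{W92}. Gopakumar and Vafa ($GV$) found that, for $M=S^3$, its large $N$ expansion is that of closed strings on the resolved conifold \cite{GV}. Lens spaces are the first test of this duality beyond the sphere. They carry non-trivial flat connections, and the contribution of each one is a matrix integral \cite{Mar}. Following a perturbative check for $L(2,1)$ in \cite{AKMV}, the case $q=1$ was solved at the planar level.

\begin{prop}[Halmagyi-Okuda-Yasnov, \cite{HOY,HY}]\label{hoy}
For arbitrary 't Hooft parameters, the spectral curve of the $L(p,1)$ matrix model is the mirror curve of the threefold obtained from $T^*L(p,1)$ by geometric transition.
\end{prop}

For general $q$, Brini, Griguolo, Seminara and Tanzini constructed the toric threefold $X_{p,q}$ produced by the transition, together with its mirror curve \cite{BGST}. Their main result is the following negative statement, which they attribute to \cite[\S7.3]{AK}.

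\medskip
\noindent{\bf Claim 1 (\cite{BGST}).} {\it The analogue of Proposition \ref{hoy} fails for $L(p,q)$ when $1<q<p-1$.}
\medskip

Later progress has concerned either the trivial connection or quotients by subgroups of $SU(2)$. In the trivial sector a lens space is described by a fractionally framed conifold curve of genus zero \cite{BEM,BEO,BEW}. Borot and Brini extended the correspondence for this sector to non-abelian subgroups of $SU(2)$ \cite{BB}; see the survey \cite{Bri}. Yu and Zong proved all-genus mirror symmetry for torus knots in $L(p,-1)$ \cite{YZ}. To our knowledge Claim 1 has not been challenged, and the model with $1<q<p-1$ has not been solved for general 't Hooft parameters.

We solve it here, and find that Claim 1 is false. Fix coprime integers $1\le q<p$, and put
\[
\zeta=e^{2\pi i/p},\qquad f=\frac{q-1}{p}.
\]
A flat connection is given by the multiplicities $N_0,\dots,N_{p-1}$ of the characters of $\mathbb Z_p$. The 't Hooft parameters are $S_I=gN_I$, where $g$ is the coupling constant. We write $F_h$ for the genus $h$ free energy and $\omega_{h,n}$ for the genus $h$ correlators; they are defined in Section \ref{open}.

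\begin{thm}\label{main}
There is $\varepsilon>0$ such that, whenever $0<|S_I|<\varepsilon$ for all $I$, the power series in $S$ defining each $\omega_{h,n}$ and the non-Gaussian part of each $F_h$ converge, and the following hold.
\begin{enumerate}
\item[(a)] The spectral curve of the $L(p,q)$ matrix model is the smooth mirror curve of $X_{p,q}$,
\begin{equation}\label{curve}
\cP_{t,d}:=1+U^pV^{q+1}-e^{-t/2}\big(V+U^pV^q\big)+\sum_{j=1}^{p-1}d_jU^jV^{\lceil jq/p\rceil}=0,
\end{equation}
with $\omega_{0,1}=y\,dx$, where $x=\log U+f\log V$ and $y=\log V$. The moduli are
\begin{equation}\label{moduli}
t=\sum_IS_I,\qquad d_j=\sum_I\zeta^{-qIj}S_I+O(S^2),
\end{equation}
and $S\mapsto(t,d)$ is biholomorphic near the origin. There are cycles $A_I$ with $\oint_{A_I}y\,dx=2\pi iS_I$.
\item[(b)] All the correlators $\omega_{h,n}$ are given by the topological recursion on this curve, normalised on the cycles $A_I$.
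\item[(c)] For $h\ge2$, $F_h$ equals the free energy $\cF_h$ of the recursion, with no additive constant. In lower genus,
\[
\frac{\partial F_1}{\partial S_J}=\int_{\gamma_J}\omega_{1,1},\qquad
\frac{\partial^3F_0}{\partial S_I\partial S_J\partial S_K}=\int_{\gamma_I}\int_{\gamma_J}\int_{\gamma_K}\omega_{0,3},
\]
where the $\gamma_J$ are the chains dual to the $A_J$ defined in \S\ref{free}.
\end{enumerate}
\end{thm}

The remodeling conjecture \cite{BKMP}, proved in \cite{EO15,FLZ}, then connects the $CS$ side with the $A$-model.

\begin{cor}\label{gw}
Let $h\ge2$, and let $GW_h$ be the genus $h$ Gromov-Witten potential of $X_{p,q}$. Then $F_h$ and $(-1)^{h-1}GW_h$ are values of one function $\cF_h$ of a mirror curve with a choice of $A$-cycles. They are obtained from one another by analytic continuation and a change of $A$-cycles.
\end{cor}

This is the form in which the duality was proposed for $L(2,1)$ in \cite{AKMV}. Our results concern the expansion around each flat connection. We do not study the sum over flat connections at integer level.

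The mechanism is as follows. The model has two resolvents, whose $I$-th cuts lie at $\zeta^I$ and at $\zeta^{qI}$. The spectral curve is obtained by gluing these cuts, so for $q>1$ the exponentiated eigenvalue $e^x$ is multivalued on it. The combination $e^{x-fy}$ is single-valued, and it is the mirror coordinate $U$.

Several ingredients are borrowed. The exponentiation of the resolvent comes from \cite{HY}, and fractional framings appear in \cite{BEM}. The passage from loop equations to the recursion follows \cite{EO07,BEO}. We give the proofs in full, since the measure here is complex and asymptotic theorems for positive measures do not apply.

Section \ref{closed} characterises the mirror curves. Section \ref{open} proves Theorem \ref{main} and then examines the argument of \cite{BGST}. The appendix contains the convergence estimates.

\section{The closed string side: the mirror of $X_{p,q}$}\label{closed}

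\subsection{Geometric transition}
By \cite[\S2]{BGST}, shrinking the zero section of $T^*L(p,q)$ gives the toric singularity defined by the cone over
\[
\Delta=\{(j,k)\in\mathbb R^2:\ 0\le j\le p,\ \ 0\le pk-qj\le p\}.
\]
This parallelogram has four primitive sides, and its interior lattice points are $(j,\lceil jq/p\rceil)$ for $0<j<p$. Let $X_{p,q}$ be the crepant resolution given by any regular unimodular triangulation of $\Delta$.

The mirror curves are the curves with Newton polygon $\Delta$. After rescaling $U$, $V$ and the equation, they take the form (\ref{curve}). A further rescaling gives the normalisation $(U^pV^q-1)(V-1)+e^t-1+\dots$ of \cite{BGST}. Let $\Sigma_{t,d}$ be the closure of (\ref{curve}) in the toric surface of $\Delta$. Its arithmetic genus is $p-1$. We will recognise it by the following criterion.

\begin{lem}\label{recog}
Let $\Sigma$ be a compact connected Riemann surface of genus $p-1$, with distinct points $0_\pm,\infty_\pm$. Let $U,V$ be meromorphic functions with
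\[
\operatorname{div}U=q\,(0_+-\infty_+)+(0_--\infty_-),\qquad \operatorname{div}V=p\,(\infty_+-0_+).
\]
Suppose that $V(0_-)=e^{t/2}$, $V(\infty_-)=e^{-t/2}$ and $(U^pV^q)(\infty_+)=e^{t/2}$. Then there is a unique $d$ with $\cP_{t,d}(U,V)=0$. The curve $\Sigma_{t,d}$ is smooth, and $(U,V)$ identifies $\Sigma$ with it.
\end{lem}

\pf The orders of $U^jV^k$ at $0_-,\infty_-,0_+,\infty_+$ are $j$, $-j$, $qj-pk$, $pk-qj$. So the $p+3$ monomials with $(j,k)\in\Delta$ lie in $H^0(\Sigma,\mathcal O(p\,\infty_-+p\,0_+))$. By Riemann-Roch this space has dimension $p+2$. Hence there is a non-trivial relation $\sum c_{jk}U^jV^k=0$. Its leading terms at $0_-$, $\infty_-$ and $\infty_+$ give
\[
c_{00}+e^{t/2}c_{01}=0,\qquad c_{pq}+e^{-t/2}c_{p,q+1}=0,\qquad c_{00}+e^{t/2}c_{pq}=0 .
\]
The interior monomials have distinct orders at $0_-$, so they are linearly independent. Therefore $c_{00}\ne0$, and normalising $c_{00}=1$ gives (\ref{curve}) with a unique $d$.

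The only point at which $U=0$ and $V$ is finite is $0_-$, and $U$ has a simple zero there. Thus $(U,V)$ is birational onto a component of $\Sigma_{t,d}$. The Newton polygon of a proper factor of $\cP_{t,d}$ is a Minkowski summand of $\Delta$, hence one of its sides, and such a factor defines a rational curve. Since $p-1\ge1$, the polynomial $\cP_{t,d}$ is irreducible. The geometric and arithmetic genera of $\Sigma_{t,d}$ then agree, so it is smooth.
\fin

\subsection{Mirror symmetry}
Take a smooth $\Sigma_{t,d}$ with a choice of $A$-cycles. Let $B$ be the fundamental bidifferential with vanishing $A$-periods. For a framing $\mathsf f\in\mathbb C\setminus\{q/p\}$, put
\[
x=\log U+\mathsf f\log V,\qquad y=\log V .
\]
Up to sign and locally exact terms, $y\,dx$ is the Hori-Vafa differential $\log U\,d\log V$. Suppose that the $2p$ zeros $a$ of $dx$ are simple. We call them ramification points, and denote by $\sigma$ the local involution preserving $x$.

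The topological recursion \cite{EO07} starts from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For $2h-2+n>0$ and a list $L$ of $n-1$ points, it sets
\begin{gather}
\omega_{h,n}(P_0,L)=\sum_a\Res_{P=a}\frac{\frac12\int_{\sigma P}^{P}B(P_0,\cdot)}{(y(P)-y(\sigma P))\,dx(P)}\ \cE_{h,n}(P;L),\label{TR}\\
\cE_{h,n}=\omega_{h-1,n+1}(P,\sigma P,L)+\sideset{}{'}\sum_{\substack{h'+h''=h\\ L'\sqcup L''=L}}\omega_{h',1+|L'|}(P,L')\,\omega_{h'',1+|L''|}(\sigma P,L'').\nonumber
\end{gather}
The prime excludes the terms containing $\omega_{0,1}$. These forms are symmetric and have vanishing $A$-periods. Their poles lie at the ramification points, have no residues, and have order bounded in terms of $(h,n)$. For $h\ge2$ the free energy is
\begin{equation}\label{Fh}
\cF_h=\frac1{2-2h}\sum_a\Res_{P=a}\Phi\,\omega_{h,1},\qquad d\Phi=y\,dx .
\end{equation}
None of these objects changes when constants are added to $y$ or $\Phi$.

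\begin{prop}[Eynard-Orantin, Fang-Liu-Zong, \cite{EO15,FLZ}]\label{flz}
Let $h\ge2$ and let $\mathsf f$ be a generic integer. Near the large radius point of $X_{p,q}$, with the large radius $A$-cycles, $GW_h=(-1)^{h-1}\cF_h$ under the mirror map.
\end{prop}

Here $GW_h$ is defined by localisation with respect to the Calabi-Yau torus. It does not depend on the weights, by \cite{LLLZ} in positive degree and \cite{FP} in degree zero. We need the statement for the non-integer framing $f$.

\begin{lem}\label{framing}
Proposition \ref{flz} holds for every $\mathsf f\ne q/p$ for which the zeros of $dx$ are simple.
\end{lem}

\pf Fix the curve and its $A$-cycles. The ramification points form the fibre over $\mathsf f$ of the meromorphic function $-d\log U/d\log V$. Formula (\ref{Fh}) is symmetric in these points, and rational in $\mathsf f$ and in finitely many Taylor coefficients of $d\log U$, $d\log V$ and $B$ at them. So $\cF_h$ is a rational function of $\mathsf f$.

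For each generic integer $\mathsf f$, Proposition \ref{flz} is an identity of meromorphic functions of the moduli. It therefore holds on a large radius region independent of $\mathsf f$. For a curve in this region outside countably many hypersurfaces, the rational function takes the value $(-1)^{h-1}GW_h$ infinitely often, so it is constant. The remaining curves follow by continuity.
\fin

The smooth curves $\Sigma_{t,d}$ form a connected family. Hence Corollary \ref{gw} follows from Lemma \ref{framing} and Theorem \ref{main}. The proof of Theorem \ref{main} does not use mirror symmetry.

\section{The open string side: the $L(p,q)$ matrix model}\label{open}

Put $c_I^+=2\pi iI/p$ and $c_I^-=2\pi iqI/p$. Label a flat connection by $m\in\{0,\dots,p-1\}^N$, where $I$ occurs $N_I$ times. Up to an elementary prefactor, its contribution to the partition function is \cite{Mar}, \cite[\S3]{BGST}
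\begin{equation}\label{Z}
Z=\int_{\mathbb R^N}\prod_i e^{-p\lambda_i^2/2g}\,d\lambda_i\ \prod_{i<j}\prod_{s=\pm}\sinh\frac{\lambda_i-\lambda_j+c^s_{m_i}-c^s_{m_j}}2 .
\end{equation}
We take this integral as the definition of the model. Set
\[
\chi(z)=\tfrac12\coth\tfrac z2,\qquad R^s_{IJ}(u)=\chi(u+c^s_I-c^s_J)-\frac{\delta_{IJ}}u .
\]
Since $p$ and $q$ are coprime, $R^s_{IJ}$ is holomorphic for $|u|<2\pi/p$. Let $\mathcal V_{IJ}$ be the primitive of $R^+_{IJ}+R^-_{IJ}$ vanishing at $0$. Up to a constant, (\ref{Z}) is the partition function $Z^G$ of $p$ independent Gaussian Hermitian matrices of sizes $N_I$, times the Gaussian average of
\[
\exp\Big(\frac12\sum_{i,j}\mathcal V_{m_im_j}(\lambda_i-\lambda_j)\Big).
\]
Normalised expectations $\langle\,\cdot\,\rangle$ are understood as power series in $g$.

The interaction is a sum of double traces, so Wick's theorem gives a sum over surfaces in which each vertex is a cylinder. A connected diagram of genus $h$ with $n$ trace insertions, $e$ edges and $b$ index loops has $e-b=2h-2+n$. Each vertex carries at least one half-edge, so finitely many diagrams have given $h$, $b$ and insertions. Writing $w_I(u)=\sum_{m_i=I}(u-\lambda_i)^{-1}$, we obtain
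\begin{align*}
\log\Big\langle e^{\frac12\sum\mathcal V}\Big\rangle_{\rm Gauss}&=\sum_{h\ge0}g^{2h-2}F_h^{\rm pert}(S),\\
\big\langle w_{I_1}(u_1)\cdots w_{I_n}(u_n)\big\rangle_c&=\sum_{h\ge0}g^{2h-2+n}\,W^h_{I_1\dots I_n}(u_1,\dots,u_n).
\end{align*}
Here $F_h^{\rm pert}\in\mathbb C[[S]]$, and $W^h_{I_1\dots I_n}$ is a power series in $S$ whose coefficients are polynomials in the $1/u_k$. We denote the array of these components by $W_{h,n}$. The coefficient of $u_1^{-1}$ is $S_{I_1}$ if $(h,n)=(0,1)$, and zero otherwise.

The free energy is $F_h=F_h^G+F_h^{\rm pert}$. The Gaussian part comes from the expansion of the Barnes function in $Z^G$:
\begin{gather*}
F_0^G=\frac12\sum_IS_I^2\log S_I,\qquad F_1^G=-\frac1{12}\sum_I\log S_I,\\
F_h^G=\frac{\mathsf B_{2h}}{2h(2h-2)}\sum_IS_I^{2-2h}\qquad(h\ge2),
\end{gather*}
where $\mathsf B_{2h}$ are the Bernoulli numbers. As usual we drop a quadratic polynomial from $F_0$ and a constant from $F_1$.

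Define operators
\[
(O^sW)_I(u)=\sum_J\oint R^s_{IJ}(u-v)\,W_J(v)\,\frac{dv}{2\pi i},\qquad O=O^++O^-,
\]
with the contour surrounding $v=0$. Let $L$ be a list of linear statistics $\sum_i\varphi_{k,m_i}(\lambda_i)$. We write $W^h_I(u;L)$ and $W^h_{II}(u,u';L)$ for the genus $h$ cumulants with these extra insertions. Integrate by parts in (\ref{Z}) along the vector field $\sum_{m_i=I}(u-\lambda_i)^{-1}\partial_{\lambda_i}$, and pass to cumulants. This gives the loop equations
\begin{multline}\label{loop}
\Big[\big((1+O)W^{h-1}\big)_{II}(u,u;L)+\sum_{\substack{h'+h''=h\\ L'\sqcup L''=L}}W_I^{h'}(u;L')\,\big((1+O)W^{h''}\big)_I(u;L'')\\
-pu\,W^h_I(u;L)+\sum_k\varphi_{k,I}'(u)\,W^h_I(u;L\setminus k)\Big]_-=0 .
\end{multline}
The bracket $[\,\cdot\,]_-$ keeps the negative powers of $u$. In the first term, $O$ acts on the second variable before the two are set equal.

Put $\rho=1/p$. The following lemma is proved in the appendix.

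\begin{lem}\label{conv}
There is $\varepsilon>0$ such that every $W_{h,n}$ converges for $|S_I|<\varepsilon$ and $|u_k|>\rho/2$. Applying $O^s$ in one variable gives a function holomorphic for $|u|<4\rho$ in that variable. We have $W^0_I=S_I/u+O(S^2)$. The same holds if $R^s(u)$ is replaced by $\kappa R^s(\kappa u)$ with $0\le\kappa\le1$, and the sums depend continuously on $\kappa$, locally uniformly in $S$ and $u_k$.
\end{lem}

\subsection{Large $N$ limit and the spectral curve}\label{planar}
Take two copies $C_\pm$ of the cylinder $\mathbb C/2\pi i\mathbb Z$, with coordinate $z$. Compactify $C_\pm$ by the points $0_\pm$ and $\infty_\pm$, where $e^z=0$ and $e^z=\infty$. Remove from $C_s$ the $p$ discs $|z-c_I^s|\le\rho/2$. On $C_s$ consider the resolvent
\[
\mathbf G^s(z)=\sum_i\chi(z-c^s_{m_i}-\lambda_i).
\]
For points $z_k\in C_{s_k}$, define
\[
\Big\langle\prod_{k=1}^n s_k\,\mathbf G^{s_k}(z_k)\,dz_k\Big\rangle_c=\sum_hg^{2h-2+n}\,\tilde\omega_{h,n}.
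\]
These forms are contour integrals of $W_{h,n}$, so they converge by Lemma \ref{conv}.

The \emph{correlators} $\omega_{h,n}$ are the forms $\tilde\omega_{h,n}$, with two explicit corrections:
\begin{itemize}
\item on $C_+$ we add $-pz\,dz$ to $\tilde\omega_{0,1}$;
\item we add $dz_1dz_2/\big(4\sinh^2\frac{z_1-z_2}2\big)$ to $\tilde\omega_{0,2}$ when both points lie on the same cylinder.
\end{itemize}
Until Proposition \ref{corr} is proved, $\omega_{h,n}$ denotes these forms. Writing $G^s$ for the planar part of $g\langle\mathbf G^s\rangle$, we have $\omega_{0,1}=y\,dz$ with
\[
y=G^+-pz\ \text{ on }C_+,\qquad y=-G^-\ \text{ on }C_- .
\]
We regard $y$ as defined modulo $2\pi i$.

Fix $I$, and let $D=\{|u|<2\rho\}$. For $\rho/2<|u|<2\rho$, let $u^s$ be the point $z=c_I^s+u$ of $C_s$. At $u^+$ we use the branch $y=G^+-pu$. By the definition of $R^s$,
\begin{equation}\label{local}
\tilde\omega_{h,n}(u^s,L)=s\,\big((1+O^s)W^h\big)_I(u;L)\,du .
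\end{equation}
Here a point $z_k\in C_{s_k}$ of $L$ stands for the statistic $\varphi_{k,J}(\lambda)=s_k\,\chi(z_k-c_J^{s_k}-\lambda)$. We suppress the factors $dz_k$.

\begin{lem}\label{HQ}
Let the points of $L$ lie outside the discs $|z-c^s_J|\le2\rho$. Then the functions $H$ and $Q$ defined by
\begin{align*}
H\,du&=\omega_{h,n}(u^+,L)+\omega_{h,n}(u^-,L),\\
Q\,du^2&=\omega_{h-1,n+1}(u^+,u^-,L)+\sum_{\substack{h'+h''=h\\ L'\sqcup L''=L}}\omega_{h',1+|L'|}(u^+,L')\,\omega_{h'',1+|L''|}(u^-,L'')
\end{align*}
extend holomorphically to $D$.
\end{lem}

\pf By (\ref{local}), $H$ is $(O^+-O^-)W^h$ plus explicit corrections. All of these are holomorphic on $D$.

We compute $Q$ modulo functions holomorphic on $D$. For two series $X$ and $Y$,
\[
\big((1+O^+)X\big)\big((1+O^-)Y\big)\equiv XY+(O^+X)Y+X(O^-Y).
\]
The sum over splittings is symmetric, and so is $W_{II}(u,u';L)$. Hence the part of $Q$ without explicit corrections is congruent to minus the first line of (\ref{loop}).

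The correction $-pu$ contributes $+pu\,W_I^h(u;L)$. For $z_k\in C_s$, the correction to $\omega_{0,2}$ occurs at $u^s$ only and equals $s\varphi'_{k,I}(u)$. It multiplies a factor congruent to $-sW^h_I(u;L\setminus k)$. The term $\omega_{0,2}(u^+,u^-)$ has no correction. Thus $-Q$ is congruent to the whole bracket in (\ref{loop}), and $[Q]_-=0$.
\fin

\noindent{\bf Proof of Theorem \ref{main}(a).}
Apply Lemma \ref{HQ} with $(h,n)=(0,1)$. The values $y(u^+)$ and $y(u^-)$ are the two roots of an equation $y^2-Hy+Q=0$ with coefficients holomorphic on $D$. Let $\cN_I\subset D\times\mathbb C$ be the curve it defines.

As $S\to0$, the discriminant $(y(u^+)-y(u^-))^2$ tends to $p^2u^2$ uniformly on $D$. After shrinking $\varepsilon$, it has exactly two zeros in $D$, both in $|u|<\rho/2$. If they coincided, $y(u^+)-y(u^-)$ would extend holomorphically to $D$. This is impossible, since its integral over $|u|=\rho$ is $4\pi iS_I\neq0$.

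So $\cN_I$ is a smooth annulus, doubly covering $D$ with two simple ramification points. At these points $y$ is a local coordinate. Let $\sigma$ be the covering involution. The two ends of $\cN_I$ are the rings $\{u^+\}\subset C_+$ and $\{u^-\}\subset C_-$.

Glue the $p$ necks $\cN_I$ to $C_+$ and $C_-$ along these rings. The result is the \emph{spectral curve} $\Sigma$. It consists of two spheres joined by $p$ tubes, so it has genus $p-1$. The forms $dz$ and $du$ glue to a meromorphic form $dx$, whose zeros are the $2p$ ramification points.

Now define
\[
(U,V)=\begin{cases}
\big(e^{qz-fG^+},\ e^{G^+-pz}\big)&\text{on }C_+,\\[2pt]
\big(\zeta^{qI}e^{u-fy},\ e^{y}\big)&\text{on }\cN_I,\\[2pt]
\big(e^{z+fG^-},\ e^{-G^-}\big)&\text{on }C_-.
\end{cases}
\]
These definitions agree on the overlaps. At $u^-$ we have $e^z=\zeta^{qI}e^u$ and $y=-G^-$. At $u^+$ we have $e^{qz}=\zeta^{qI}e^{qu}$ and $y=G^+-pu$, so that
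\[
u-fy=(1+pf)u-fG^+=qu-fG^+ .
\]
Thus $U$ and $V$ are single-valued on $\Sigma$. They satisfy $d\log U+f\,d\log V=dx$ and $\log V=y$.

The function $G^s$ is holomorphic at $\infty_s$ and $0_s$, with values $t/2$ and $-t/2$, where $t=\sum S_I$. Also $U^pV^q=e^{G^+}$ on $C_+$. So $U$ and $V$ have the divisors and the values required in Lemma \ref{recog}, and $\Sigma\cong\Sigma_{t,d}$.

Let $A_I\subset C_+$ be the circle $|z-c_I^+|=\rho$, oriented anticlockwise. By (\ref{local}), $\oint_{A_I}y\,dx=2\pi iS_I$. The sum of the $A_I$ is zero in $H_1(\Sigma)$, and any $p-1$ of them form a system of $A$-cycles.

It remains to find $d$. Expanding $\cP_{t,d}=0$ at $0_-$ in powers of $X=e^z$ gives a triangular system for the $d_j$, with non-vanishing diagonal. Hence $d$ is holomorphic on the whole polydisc $|S_I|<\varepsilon$, and $d=0$ at $S=0$. To first order in $S$ the equation reads
\[
(X^p-1)\sum_I\frac{S_I}2\,\frac{X+\zeta^{qI}}{X-\zeta^{qI}}=\frac t2\,(X^p+1)+\sum_{j=1}^{p-1}d_jX^j .
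\]
This gives (\ref{moduli}). The linear part of $S\mapsto(t,d)$ is a discrete Fourier transform, so it is invertible.
\fin

\subsection{Higher genus correlators}
Let $B$ be normalised on the cycles $A_I$. The next proposition is Theorem \ref{main}(b).

\begin{prop}\label{corr}
For $(h,n)\ne(0,1)$, the correlator $\omega_{h,n}$ extends meromorphically to $\Sigma^n$. We have $\omega_{0,2}=B$, and (\ref{TR}) holds for $2h-2+n>0$.
\end{prop}

\pf We use induction on $2h-2+n\ge0$. Fix $L$ as in Lemma \ref{HQ}, and write
\[
Q\,du^2=\omega_{0,1}(u^+)\,\omega_{h,n}(u^-,L)+\omega_{0,1}(u^-)\,\omega_{h,n}(u^+,L)+\cE .
\]
For $(h,n)=(0,2)$ we have $\cE=0$. Otherwise, by induction, $\cE$ is the restriction of $\cE_{h,n}(P;L)$. This is a $\sigma$-invariant quadratic differential on $\cN_I$, with poles only at the ramification points.

Solve the two linear equations given by $H$ and $Q$ for $\omega_{h,n}(u^\pm,L)$. At both $P=u^+$ and $P=u^-$ the result is
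\begin{equation}\label{cont}
\omega_{h,n}(P,L)=\frac{(y(P)H-Q)\,du}{y(P)-y(\sigma P)}+\frac{\cE(P)}{(y(P)-y(\sigma P))\,du}.
\end{equation}
The right side is meromorphic on all of $\cN_I$. So it continues $\omega_{h,n}(\cdot,L)$ to $\Sigma$. The function $y-\sigma^*y$ vanishes only at the ramification points, where both it and $du$ have simple zeros. Hence the first term of (\ref{cont}) is holomorphic. The second term is odd under $\sigma$, so it has no residues.

At $0_s$ and $\infty_s$, the resolvent $\mathbf G^s$ takes the deterministic values $-N/2$ and $N/2$. These contribute only to $(h,n)=(0,1)$, so $\omega_{h,n}$ is holomorphic at the four punctures. Its $A$-periods vanish by (\ref{local}), since $W^h_I(u;L)$ has no $u^{-1}$ term.

It follows that $\omega_{0,2}(\cdot,z_2)$ has vanishing $A$-periods and only the standard double pole at $z_2$. So it equals $B$. In the other cases we use the reproducing formula
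\begin{equation}\label{repr}
\eta(P_0)=\sum_a\Res_{P=a}\Big(\int_a^PB(P_0,\cdot)\Big)\,\eta(P).
\end{equation}
It holds for every meromorphic form $\eta$ with vanishing $A$-periods whose only poles are residue-free poles at the points $a$. Insert (\ref{cont}). The first term drops out, and averaging the second over $P\mapsto\sigma P$ gives (\ref{TR}). The restriction on $L$ is removed by analytic continuation.
\fin

\subsection{Free energies}\label{free}
Choose paths from $0_+$ to $0_-$ and from $\infty_+$ to $\infty_-$ inside $C_+\cup\cN_J\cup C_-$. We require that they avoid the ramification points and the cycles $A_I$ with $I\ne J$. Let $\gamma_J$ be half their sum. Define
\[
\beta_J\,\omega=\int_{\gamma_J}\omega,\qquad T\omega=\frac p2\sum_I\oint_{A_I}\frac{u^2\,\omega}{2\pi i},\qquad \partial_J=\frac\partial{\partial S_J},\qquad\vartheta=\sum_JS_J\partial_J .
\]
The operators $\beta_J$ and $T$ act on the last variable. Derivatives are taken at fixed $z$ or $u$.

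The next lemma is the variational formula of \cite{EO07}. We include a proof because $x$ and $y$ have logarithmic singularities.

\begin{lem}\label{var}
For $n\ge1$ we have $\partial_J\omega_{h,n}=\beta_J\omega_{h,n+1}$.
\end{lem}

\pf Consider first $\Omega_J:=\partial_J\omega_{0,1}$. At a ramification point $\partial_Jy$ has at most a simple pole, so $\Omega_J$ is regular there. Its only poles are simple, with residue $-\frac12$ at $0_+,\infty_+$ and $+\frac12$ at $0_-,\infty_-$. Its periods over $A_I$ vanish for $I\ne J$. The form $\beta_JB$ has the same properties, so the two are equal.

We continue by induction on $2h-2+n$. Fix $L$ away from $\gamma_J$ and from the ramification points, and put
\[
\eta=\partial_J\omega_{h,n}(\cdot,L)-\beta_J\omega_{h,n+1}(\cdot,L,\cdot).
\]
This form has vanishing $A$-periods, and poles at most at the ramification points.

By analytic continuation in the points of $L$, the functions $H$ and $Q$ of Lemma \ref{HQ} are holomorphic in $u$ near a ramification point $a$ whenever $L$ stays away from $a$. Apply $\partial_J$ to them for $(h,n)$, apply $\beta_J$ to them for $(h,n+1)$, and subtract. By induction only the terms containing $\eta$ survive. Hence both
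\[
\eta(P)+\eta(\sigma P)\qquad\text{and}\qquad y(P)\,\eta(\sigma P)+y(\sigma P)\,\eta(P)
\]
are holomorphic multiples of $du$ near $a$. The same is then true of $(y(P)-y(\sigma P))\,\eta(P)$, so $\eta$ is regular at $a$. A holomorphic form with vanishing $A$-periods is zero.
\fin

\noindent{\bf Proof of Theorem \ref{main}(c).}
{\it Step 1: Euler identities.} In (\ref{Z}), applying $g\partial_g$ at fixed $N_I$ inserts $\frac p{2g}\sum\lambda_i^2$. Collecting powers of $g$, we obtain
\begin{align}
(2h-2+n+\vartheta)\,\tilde\omega_{h,n}&=T\tilde\omega_{h,n+1}\qquad(n\ge1),\label{eul1}\\
(2h-2+\vartheta)\,F_h&=T\omega_{h,1}-\delta_{h,1}\,p/12 .\label{eul0}
\end{align}
For the second identity we used that the Gaussian mean of $\sum\lambda_i^2$ is $\frac gp\sum N_I^2$. This identity and Lemma \ref{conv} show that $F_h^{\rm pert}$ converges.

Let $k=3$ if $h=0$, and $k=1$ if $h\ge1$. Write $\partial^k=\partial_{J_1}\cdots\partial_{J_k}$ and $\beta^k=\beta_{J_1}\cdots\beta_{J_k}$, and put $\nu=2h-2+k>0$. By (\ref{eul0}), Lemma \ref{var} and (\ref{eul1}),
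\[
(\nu+\vartheta)\,\partial^kF_h=T\partial^k\omega_{h,1}=T\beta^k\omega_{h,k+1}=(\nu+\vartheta)\,\beta^k\omega_{h,k}.
\]
The integrations can be exchanged because $\omega_{h,k+1}$ has no poles on the diagonals. So the difference
\[
\Theta=\partial^kF_h-\beta^k\omega_{h,k}
\]
satisfies $\Theta(S)=\kappa^{2\nu}\Theta(\kappa^2S)$ for $0<\kappa\le1$.

\smallskip
{\it Step 2: the limit $\kappa\to0$.} Since $F_h^{\rm pert}$ is holomorphic at the origin, $\kappa^{2\nu}(\partial^kF_h)(\kappa^2S)$ tends to $\partial^kF^G_h(S)$. We show that the second term of $\Theta$ has the same limit.

Evaluating (\ref{TR}) gives $\omega_{0,3}=-\sum_a\Res B\,B\,B/(dx\,dy)$. Together with (\ref{repr}), this yields
\begin{equation}\label{res}
\beta_J\omega_{h,1}=\sum_a\Res_{P=a}\Big(\int_a^P\Omega_J\Big)\omega_{h,1},\qquad
\beta^3\omega_{0,3}=-\sum_a\Res_{P=a}\frac{\Omega_{J_1}\Omega_{J_2}\Omega_{J_3}}{dx\,dy}.
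\end{equation}
These expressions involve only $y$ and $\omega_{h,1}$ on the necks. Rescaling the eigenvalues in (\ref{Z}) gives
\[
W_{h,n}(\kappa u;\kappa^2S)=\kappa^{4-4h-3n}\,W^{(\kappa)}_{h,n}(u;S),
\]
where $W^{(\kappa)}$ is defined with the kernels $\kappa R^s(\kappa u)$. At $\kappa=0$ the model is a product of $p$ Gaussian models. Their correlators are given by the recursion on the curves
\begin{equation}\label{weber}
y^2+puy+pS_I=0,
\end{equation}
as in Proposition \ref{corr}.

Work in the rescaled coordinate $u$. By Lemma \ref{conv} and (\ref{local}), $\kappa^{-1}y$ and $\kappa^{4h-2}\omega_{h,1}$ converge, on both circles over $|u|=\rho$, to their counterparts on (\ref{weber}). The convergence is locally uniform in $S$, so it also holds for derivatives in $S$.

Their poles on $\cN_I$ lie at the ramification points and have bounded order. So their $\sigma$-even and $\sigma$-odd parts become holomorphic functions of $u$ after multiplication by fixed powers of $y-\sigma^*y$. By Cauchy's formula the convergence extends to $|u|<\rho$, away from the two limiting branch points $\pm2\sqrt{S_I/p}$. Hence the rescaled residues (\ref{res}) converge to those of the curves (\ref{weber}).

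A linear change of variables, which alters $y\,dx$ only by a multiple of $x\,dx$, turns (\ref{weber}) into the Weber curve $y^2=x^2/4-S_I$. For this curve and $h\geq2$, the free energy is $\mathsf B_{2h}S_I^{2-2h}/(2h(2h-2))$, and the first expression in (\ref{res}) is its derivative \cite[\S\S2, 4]{IKT}. For $h=1$ and $h=0$, direct evaluation of (\ref{res}) gives $-1/(12S_I)$ and $1/S_I$. On the $I$-th curve the limit of $\Omega_J$ vanishes for $J\neq I$. So the limit is $\partial^kF_h^G$ in every case, and $\Theta=0$.

This proves the statements for $h\le1$. It also gives $\partial_JF_h=\beta_J\omega_{h,1}$ for $h\ge2$.

\smallskip
{\it Step 3: the residue formula.} Let $\Lambda=\sum_JS_J\beta_J-T$. For $h\ge2$, identity (\ref{eul0}) now reads
\[
(2-2h)F_h=\Lambda\omega_{h,1}.
\]
On $C_-$, identity (\ref{eul1}) with $(h,n)=(0,1)$ and Lemma \ref{var} give $y\,dx=\Lambda B$. This relation continues analytically into each neck as far as $A_I$, and so holds near every ramification point. Apply $\Lambda$ to (\ref{repr}) with $\eta=\omega_{h,1}$. We get
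\[
\Lambda\omega_{h,1}=\sum_a\Res_{P=a}\Phi\,\omega_{h,1},
\]
and therefore $F_h=\cF_h$.
\fin

\begin{remark}\rm
At $S=0$ the mirror curve becomes $(1-V)(1-U^pV^q)=0$, which has $p$ nodes. Theorem \ref{main}(c) shows that, for $h\geq2$, the difference $\cF_h-F_h^G$ is holomorphic at this point. This is a conifold gap for all $p$ nodes simultaneously. For one-node degenerations of general toric mirror curves, the gap is proved in \cite{CCFZ}.
\end{remark}

\subsection{The argument for Claim 1}
The argument of \cite[\S3.1]{BGST} replaces $G^+$ and $G^-$ by their average, viewed as a function on a single cylinder. It restricts to $S_1=\dots=S_{p-1}$, and assumes that the eigenvalue densities of the groups $1,\dots,p-1$ then coincide. This leads to a hyperelliptic curve independent of $q$. The assumption is incompatible with the saddle point equations.

\begin{prop}
Let $q\ne p-1$. At a generic small point of the locus $S_1=\dots=S_{p-1}$, we have $W^0_1\ne W^0_{p-1}$.
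\end{prop}

\pf Let $\mu_I$ be the coefficient of $u^{-2}$ in $W_I^0$. The coefficient of $u^{-1}$ in (\ref{loop}), for $h=0$ and $L=\emptyset$, gives
\[
p\,\mu_I=-\frac i2\,S_I\sum_{J\ne I}S_J\Big(\cot\frac{\pi(I-J)}p+\cot\frac{\pi q(I-J)}p\Big)+O(S^3).
\]
The cotangents sum to zero over $J\ne I$. On the given locus, and for $I\ne0$, it follows that
\[
p\,\mu_I=-\frac i2\,S_1(S_0-S_1)\Big(\cot\frac{\pi I}p+\cot\frac{\pi qI}p\Big)+O(S^3).
\]
The last bracket changes sign under $I\mapsto p-I$. At $I=1$ it is a non-zero multiple of $\sin(\pi(q+1)/p)$, which does not vanish.
\fin

When all $p$ parameters are equal, the densities do coincide and $G^+=G^-$. The planar resolvent alone then does not determine how the cuts are paired. The hyperelliptic curve of \cite{BGST} pairs cuts at the same position on the two cylinders. Proposition \ref{corr} shows that the two-point function pairs the cut at $c_I^+$ with the cut at $c_I^-$, and this pairing gives the mirror curve of $X_{p,q}$.

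\appendix
\section{Convergence of the 't Hooft series}

\noindent{\bf Proof of Lemma \ref{conv}.}
For a Laurent series in one or several variables, let $\|\cdot\|_r$ be the sum of the absolute values of its terms at $|u_k|=r$. For arrays, sum also over the indices. This norm is submultiplicative. It is not increased by $[\,\cdot\,]_-$ or by restriction to a diagonal.

The double Taylor series of $R^s_{IJ}(u-v)$ converges absolutely for $|u|+|v|<2\pi/p$, and $5\rho<2\pi/p$. So $O^s$ is bounded from $\|\cdot\|_r$ to $\|\cdot\|_{r'}$, uniformly for $\rho/2\le r\le\rho$ and $r'\le4\rho$.

For $(h,n)=(0,1)$, equation (\ref{loop}) reads
\[
W_I=\frac{S_I}u+\frac1{pu}\big[W_I\,((1+O)W)_I\big]_- .
\]
For small $S$, the right side is a contraction of a small ball in the space of series in $1/u$ with norm $\|\cdot\|_{\rho/2}$. Its fixed point is holomorphic in $S$ and equals $S_I/u+O(S^2)$. The equation also has a unique formal solution vanishing at $S=0$. Hence $W_{0,1}$ is the Taylor series of the fixed point.

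For the other $(h,n)$, use the statistics $w_{I_k}(u_k)$ in (\ref{loop}). Since $W_{h,n}$ has no $u^{-1}$ term, the equation takes the form
\[
(1-\mathcal L)W_{h,n}=Y_{h,n},\qquad
(\mathcal LX)_I=\frac1{pu}\big[X_I\,((1+O)W^0)_I+W^0_I\,((1+O)X)_I\big]_- .
\]
Here $Y_{h,n}$ involves only correlators with smaller $2h-2+n$. The operator $\mathcal L$ is $O(S)$ and does not depend on $(h,n)$. Choose $\varepsilon$ so that its norm is at most $\frac12$ for all $r\in[\rho/2,\rho]$.

We claim, by induction, that $W_{h,n}$ is holomorphic in $S$ with values in the space of finite $\|\cdot\|_r$ norm, for every $r\in(\rho/2,\rho]$. The products and diagonal restrictions in $Y_{h,n}$ are bounded operations. For the last term of (\ref{loop}) we have
\[
\big\|\,[(u_k-u)^{-2}u^{-l-1}]_-\big\|_r\le(l+1)^2\,r^{-l-3}.
\]
The polynomial factor is absorbed by using the induction hypothesis at a slightly smaller radius. So $(1-\mathcal L)^{-1}Y_{h,n}$ has the required property. Because $\mathcal L=O(S)$, its Taylor series is the unique formal solution, which is $W_{h,n}$.

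For the kernels $\kappa R^s(\kappa u)$, the operators $O^s$ obey the same bounds and are norm-continuous in $\kappa\in[0,1]$. The fixed point and the Neumann series are therefore continuous in $\kappa$.
\fin

\end{document}
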